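\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qo}{\mathsf{Q}}
\newcommand{\Mp}{M_{\rm prod}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{{\rm e}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title[Mutually unbiased quadratures]{Mutually unbiased quadratures and the Lenstra constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weigert and Wilkinson found three mutually unbiased quadrature bases for one continuous-variable mode and five for two modes. They left open the maximal number $M(N)$ of such bases for $N\geq 2$ modes. We prove that $M(N)$ is always finite, that $M(2)=5$, and that $M(3)\geq 9$. Using covariant families of quadratures, we show that $M(N)\geq N^{(1/4-o(1))\log_2 N}$ when $N$ is a power of two, so that no polynomial bounds $M(N)$. This growth requires entanglement, since we also prove that there are at most $O(N^2\log N)$ mutually unbiased product bases. The same argument bounds the Lenstra constant of a number field of degree $N$ by $O(N^2\log N)$, in place of the classical $2^N$.
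\end{abstract}

\maketitle

\section{Introduction}

The eigenbases of position and momentum are the oldest example of mutually unbiased bases (MUBs). Their finite dimensional counterparts go back to Schwinger \cite{Sch60}, and in a prime-power dimension $d$ the maximal number of MUBs is known to be $d+1$ \cite{WF89}. The corresponding question for continuous variables was raised by Weigert and Wilkinson \cite{WW08}; see also the review \cite{MW26}. They considered the joint eigenbases of $N$ commuting linear combinations of the positions and momenta of $N$ modes, and asked how many such bases can have all their mutual overlaps equal to one and the same constant. We denote this number by $M(N)$, and by $\Mp(N)$ if only product bases are allowed.

In \cite{WW08} the question is translated into symplectic geometry. One mode admits three bases, and five product bases are exhibited for two modes. To our knowledge, it has remained open whether five is maximal, whether $M(N)$ is finite in general, how fast it can grow, and whether entangled bases do better than product ones.

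Our three-mode construction follows the approach of Carmeli, Schultz and Toigo \cite{CST}, who organize the MUBs of a finite phase-space by their covariance properties. In that work a basis is a labeled spectral resolution of a Weyl system restricted to one direction. We borrow from \cite[Section 8]{CST} the idea that in characteristic $2$ a nonsplit torus, which has order $2^N+1$, permutes the directions freely and transitively. Our other constructions resemble a step in the same section, where an invariant multiplier is obtained as a product of several noninvariant ones. In the real phase-space, covariance reduces all the overlaps of a family of bases to a single function on a group. We arrange that this function takes few values, and then multiply several such functions so that their product is constant.

In this way we obtain nine bases for three modes, and at least $N^{(1/4-o(1))\log_2N}$ bases when $N$ is a power of two. In the opposite direction, a parity argument shows that $M(N)\leq 4^N$ and settles the two-mode case. A logarithmic energy argument gives $\Mp(N)=O(N^2\log N)$, so that entanglement yields a superpolynomial advantage.

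The last bound also answers a question in number theory. The {\em Lenstra constant} of a number field is the largest size of a set of its algebraic integers whose pairwise differences are all units. It was introduced in \cite{Len77} in order to find Euclidean fields, and it is at most $2^N$ in degree $N$. Large values have been sought both for that purpose \cite{LN89} and for secret sharing \cite{CF02}, and as far as we know exponential growth had not been excluded. We show that the Lenstra constant is $O(N^2\log N)$.

The paper is arranged as follows. Section \ref{sec:quad} states the problem, and Section \ref{sec:upper} contains the general upper bound. Section \ref{sec:cov} introduces covariant families and solves the two-mode case. Section \ref{sec:large} constructs systems of superpolynomial size. Product bases are treated in Section \ref{sec:prod}, and number fields in Section \ref{sec:len}. Section \ref{sec:three} works out an example with three modes. A normalization used in Section \ref{sec:prod} is proved in Appendix \ref{app:bal}.

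{\bf Notations.} We write $\log$ for the natural logarithm, $|X|$ for the Lebesgue measure of a Borel set $X$, and $\one$ for the vector with all entries equal to $1$. The entrywise $m$-th power of a matrix $P$ is $P^{\circ m}$. For $u,v\in\C^2$, $\det(u,v)$ is the determinant of the matrix with columns $u$ and $v$.

\section{Quadrature systems for the real phase-space}\label{sec:quad}

Let $V=\R^{2N}$ with its standard symplectic form $S$. The Weyl system of $N$ modes consists of the unitaries $\e^{iR(v)}$, $v\in V$, on $L^2(\R^N)$. Here $R(v)$ is a linear combination of positions and momenta, and $[R(u),R(v)]=iS(u,v)$ \cite{Fol89}.

A {\em frame} is an ordered basis $F=(u_1,\ldots,u_N)$ of a Lagrangian subspace of $V$. The observables $R(u_1),\ldots,R(u_N)$ commute, and we denote by $\Qo_F$ their joint spectral measure on $\R^N$. This is the rigorous form of their $\delta$-normalized eigenbasis. The subspace determines the basis, while the frame also fixes its labeling. For two frames, we set
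$$
\Delta(F,F')=\det\big[S(u_a,u'_b)\big]_{a,b=1}^N\,.
$$
The next fact is the reduction of \cite{WW08}, phrased in terms of spectral measures.

\begin{proposition}\label{prop:overlap}
If $\Delta(F,F')\neq0$, then for all bounded Borel sets $X,Y\subset\R^N$
$$
\tr\big[\Qo_F(X)\Qo_{F'}(Y)\Qo_F(X)\big]=\frac{|X|\,|Y|}{(2\pi)^N|\Delta(F,F')|}\,.
$$
\end{proposition}
\begin{proof}
Put $C=[S(u_a,u'_b)]$. The frames $F$ and $F'C^{-1}$ together form a symplectic basis of $V$. By the Stone--von Neumann theorem, we may assume that their observables are the positions and the momenta. Then $\Qo_{F'}(Y)$ is the momentum projection onto a set of measure $|Y|/|\det C|$. The left hand side is the squared Hilbert--Schmidt norm of $\Qo_{F'}(Y)\Qo_F(X)$, which is read off from the Fourier kernel.
\end{proof}

If $\Delta(F,F')=0$, the two Lagrangian subspaces intersect nontrivially. The two bases then share an observable, and cannot be unbiased.

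\begin{definition}
The frames $F_1,\ldots,F_n$ form a {\em mutually unbiased quadrature system} if $|\Delta(F_i,F_j)|$ has the same nonzero value for all $i\neq j$. The supremum of the possible $n$ is $M(N)$.
\end{definition}

Rescaling all the frames by a common factor, we can always make this value equal to $1$.

Frames of symplectic spaces $V_1,\ldots,V_J$ can be concatenated to a frame of $V_1\oplus\cdots\oplus V_J$. This corresponds to the tensor product of the bases, and
\begin{equation}\label{eq:mult}
\Delta\Big(\bigoplus_j F^{(j)},\bigoplus_j F'^{(j)}\Big)=\prod_j\Delta\big(F^{(j)},F'^{(j)}\big)\,.
\end{equation}
A {\em product frame} is a concatenation of $N$ one-mode frames, that is, of nonzero vectors $v_1,\ldots,v_N\in\R^2$. For two product frames, $\Delta=\prod_k\det(v_k,v'_k)$. The number $\Mp(N)$ is defined as $M(N)$, using product frames only.

\section{An upper bound from reduction modulo two}\label{sec:upper}

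Let
$$
c_N=\binom{2N}{N}-\binom{2N}{N-2}\,.
$$
These are the Catalan numbers $2,5,14,42,\ldots$ The parity argument below is familiar from the Seidel matrices of equiangular lines.

\begin{theorem}\label{teo:upper}
For all $N\geq1$, we have $M(N)\leq 2\lfloor c_N/2\rfloor+1\leq 4^N$.
\end{theorem}
\begin{proof}
Let $F_1,\ldots,F_n$ be a system normalized by $|\Delta(F_i,F_j)|=1$, and let $A$ be the $n\times n$ matrix with entries $\Delta(F_i,F_j)$.

The number $\Delta(F,F')$ is a bilinear function of $u_1\wedge\cdots\wedge u_N$ and $u'_1\wedge\cdots\wedge u'_N$. Since frames span isotropic subspaces, these vectors lie in the kernel of the contraction $\Lambda^NV\to\Lambda^{N-2}V$ with $S$. This kernel has dimension $c_N$ \cite[Section 17.2]{FH91}. Hence ${\rm rank}\,A\leq c_N$.

On the other hand, $A$ has zero diagonal and all its other entries are $\pm1$. Any principal submatrix of even order is therefore congruent to $\one\one^T+I$ modulo $2$. The square of the latter matrix is $I$ modulo $2$, so the submatrix has odd determinant. Thus $2\lfloor n/2\rfloor\leq{\rm rank}\,A\leq c_N$, and the claim follows.
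\end{proof}

\section{Covariant families and rotated quadratures}\label{sec:cov}

Let $\rho$ be a homomorphism of a group $G$ into the symplectic group of $V$, and let $F$ be a frame. We call $\{\rho(g)F\mid g\in G\}$ a {\em $G$-covariant family}. Its overlaps are all encoded in one function, since
\begin{equation}\label{eq:cov}
\Delta(\rho(g)F,\rho(h)F)=\delta(g^{-1}h)\,,\qquad \delta(g):=\Delta(F,\rho(g)F)\,.
\end{equation}
A subset $X\subseteq G$ thus labels a mutually unbiased system exactly when $|\delta(g^{-1}h)|$ is a nonzero constant for distinct $g,h\in X$. By \eqref{eq:mult}, the function $\delta$ of a direct sum of $G$-covariant families is the product of their functions.

The simplest way of making such a product constant is to let it run over a full orbit of automorphisms of $G$.

\begin{proposition}\label{prop:prime}
If $p=2N+1$ is prime, then $\Mp(N)\geq 2N+1$.
\end{proposition}
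\begin{proof}
Let $j\in\Z_p$ rotate the $k$-th mode by the angle $2\pi jk/p$, and let $F$ be a product frame of unit vectors. Then $|\delta(j)|=\prod_{k=1}^N|\sin(2\pi jk/p)|$. For $j\neq0$, multiplication by $j$ permutes the classes $\{\pm1\},\ldots,\{\pm N\}$ modulo $p$. So the product is nonzero and does not depend on $j$.
\end{proof}

This is a geometric form of the fact that ratios of the numbers $\sin(2\pi k/p)$ are cyclotomic units, which is also used in \cite{Len77}. For $N=1,2$ it gives the sizes $3$ and $5$ found in \cite{WW08}. Theorem \ref{teo:upper} shows that they cannot be improved, even with entangled bases.

\begin{corollary}\label{cor:two}
$M(1)=3$ and $M(2)=5$.
\end{corollary}

\section{Translation covariant families and systems of superpolynomial size}\label{sec:large}

We now take $G=\R^D$, and look for covariant families in which $|\delta(x)|$ only depends on $\|x\|^2$. The reason is that the $B^D$ points of a cubic grid determine fewer than $DB^2$ distances, as Erd\H{o}s observed \cite{Erd46}.

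Fix $l\geq1$, and put $D=2l$ and $m=2^{l+1}$. The Weyl system of $l$ qubits contains $D$ anticommuting involutions, namely the operators $\sigma_3^{\otimes(j-1)}\otimes\sigma_t\otimes I^{\otimes(l-j)}$ with $1\leq j\leq l$ and $t=1,2$. Regarding $\C^{2^l}$ as $\R^m$, their real linear combinations give a linear map $x\mapsto\gamma(x)$ from $\R^D$ to the real $m\times m$ matrices, with
\begin{equation}\label{eq:gamma}
\gamma(x)^2=\|x\|^2I\,,\qquad |\det\gamma(x)|=\|x\|^m\,.
\end{equation}
The graphs of these matrices form a classical family of isoclinic subspaces \cite{Wol63}. The next proposition, which is the main step of the construction, deforms that family so that $\delta$ acquires an adjustable zero.

\begin{proposition}\label{prop:radial}
Let $r\geq\binom{D+4}{4}$ be an integer and $a\in\R$. There is an $\R^D$-covariant family on $2mr$ modes such that
$$
|\delta(x)|=w^{m(r+2)}\,|w-a|^{4m}\,,\qquad w=\|x\|^2\,.
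$$
\end{proposition}
\begin{proof}
We first define two representations of $\R^D$ by matrices of determinant $1$. On $U=U_+\oplus U_-$, with $U_\pm=\R^m$, let
$$
h(x)=\begin{pmatrix}I&0\\ \gamma(x)&I\end{pmatrix}.
$$
Next, let $\R^D$ act by translations on the polynomials of degree at most $4$ in $D$ variables. The polynomial $f(y)=\|y\|^2(\|y\|^2-a)$ vanishes at $0$. We may therefore choose a basis whose first element is $f$, whose last element is $1$, and whose other elements vanish at $0$. In this basis, the last coordinate of a polynomial is its value at $0$. Inserting invariant basis vectors in the middle, we obtain a unipotent representation $g$ on $\R^r$, with basis $e_1,\ldots,e_r$, such that
\begin{equation}\label{eq:corner}
g(x)_{r1}=f(x)\,.
\end{equation}

Let $k(x)=h(x)\otimes g(x)$ act on $Z=U\otimes\R^r$, and split $Z=E_0\oplus E_1$ with
\begin{align*}
E_0&=\big(U_+\otimes\langle e_1,\ldots,e_{r-1}\rangle\big)\oplus(U_-\otimes e_1)\,,\\
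E_1&=\big(U_-\otimes\langle e_2,\ldots,e_r\rangle\big)\oplus(U_+\otimes e_r)\,.
\end{align*}
The block of $k(x)$ that maps $E_0$ to $E_1$ is
$$
b(x)=\begin{pmatrix}\gamma(x)\otimes\Gamma& I\otimes\xi\\ I\otimes\eta^T&0\end{pmatrix}.
$$
Here $\Gamma$ is $g(x)$ with its first row and last column deleted, $\xi$ is the first column of $\Gamma$, and $\eta^T$ is the last row of $\Gamma$.

By the cofactor formula and \eqref{eq:corner}, $\det\Gamma=\pm g(-x)_{r1}=\pm f(x)$. Suppose $f(x)\neq0$. Then $\eta^T\Gamma^{-1}\xi$ is the lower left entry of $\Gamma$, which is $g(x)_{r1}=f(x)$. The Schur complement of $\gamma(x)\otimes\Gamma$ in $b(x)$ is thus $-f(x)\gamma(x)^{-1}$, and
\begin{equation}\label{eq:detb}
|\det b(x)|=|\det\gamma(x)|^{r-2}\,|f(x)|^{2m}=w^{m(r+2)/2}\,|w-a|^{2m}\,.
\end{equation}
By continuity, \eqref{eq:detb} holds for all $x$.

Finally, let $V=Z\oplus Z^*$ with its canonical symplectic form; this space has $\dim Z=2mr$ modes. The maps $\rho(x)=k(x)\oplus k(-x)^T$ form a symplectic representation of $\R^D$. Let $F$ consist of the standard basis of $E_0$ together with the dual basis of $E_1^*$, the annihilator of $E_0$. This is a frame. Up to signs and transposition, the matrix defining $\Delta(F,\rho(x)F)$ has two nonzero blocks, $b(x)$ and $b(-x)$. Hence $|\delta(x)|=|\det b(x)\det b(-x)|$, and the claim follows from \eqref{eq:detb}.
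\end{proof}

The free parameters allow us to equalize any finite list of distances.

\begin{proposition}\label{prop:equal}
For any integer $J\geq1$ and any $\alpha\in\R$, there are $a_1,\ldots,a_J\in\R$ and $\varepsilon>0$ such that
$$
w^\alpha\prod_{j=1}^J(w-a_j)=\varepsilon\qquad\forall w\in\{1,\ldots,J\}\,.
$$
\end{proposition}
\begin{proof}
Let $q$ be the real polynomial of degree less than $J$ with $q(w)=w^{-\alpha}$ for $w=1,\ldots,J$. The monic polynomial $\prod_{j=1}^J(t-j)+\varepsilon q(t)$ takes the value $\varepsilon w^{-\alpha}$ at each of these points. For small $\varepsilon>0$, its signs at $t=\frac12,\frac32,\ldots,J+\frac12$ alternate. It therefore has $J$ real roots $a_1,\ldots,a_J$.
\end{proof}

We can now prove our lower bound.

\begin{theorem}\label{teo:lower}
Let $l,J\geq1$ and $r\geq\binom{2l+4}{4}$ be integers, and let $N=2^{l+2}rJ$. Then
\begin{equation}\label{eq:lower}
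M(N)\geq\Big\lfloor\sqrt{J/(2l)}\Big\rfloor^{2l}\,.
\end{equation}
In particular, as $N\to\infty$ through the powers of two,
$$
M(N)\geq N^{(1/4-o(1))\log_2N}\,.
$$
\end{theorem}
\begin{proof}
Choose $a_1,\ldots,a_J$ as in Proposition \ref{prop:equal}, with $\alpha=J(r+2)/4$. Take the direct sum of the corresponding $J$ families of Proposition \ref{prop:radial}. It has $2mrJ=N$ modes, and by \eqref{eq:mult}
$$
|\delta(x)|=\Big(w^{\alpha}\prod_{j=1}^J|w-a_j|\Big)^{4m}=\varepsilon^{4m}\qquad\text{if } w=\|x\|^2\in\{1,\ldots,J\}\,.
$$
Put $B=\lfloor\sqrt{J/D}\rfloor$. The squared distance between two distinct points of $\{1,\ldots,B\}^D$ is an integer between $1$ and $J$. By \eqref{eq:cov}, these points label a mutually unbiased system. This proves \eqref{eq:lower}.

For $N=2^s$ with $s$ large, take $l=\lfloor s/2\rfloor$, and let $r$ be the least power of two with $r\geq\binom{2l+4}{4}$. Then $J=N/(2^{l+2}r)$ is an integer with $\log_2J=s/2-O(\log s)$. Hence \eqref{eq:lower} gives $\log_2M(N)\geq s^2/4-O(s\log s)$.
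\end{proof}

\section{Product quadratures}\label{sec:prod}

In this section we show that nothing comparable to Theorem \ref{teo:lower} holds for product bases. We allow complex vectors, as they are needed in Section \ref{sec:len}.

The proof uses the positivity of logarithmic energy. Arguments of this kind bound the number of torsion points \cite{HS99} and of preperiodic points \cite{Ben07} over number fields. Here no curve or dynamical system controls the points, which may cluster at arbitrarily small scales. The main task is to bound the depth of the clusters.

\begin{theorem}\label{teo:prod}
Let $v_{ik}\in\C^2$, with $1\leq i\leq n$ and $1\leq k\leq N$, be such that
\begin{equation}\label{eq:prod}
\prod_{k=1}^N|\det(v_{ik},v_{jk})|=1\qquad\forall i\neq j\,.
\end{equation}
Then $n<4000N^2\log(2N)$. In particular, $\Mp(N)<4000N^2\log(2N)$.
\end{theorem}
\begin{proof}
We may assume $n\geq4$.

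{\em Normalization.} Condition \eqref{eq:prod} is preserved if, for each $k$, we apply a matrix of ${\rm SL}_2(\C)$ to $v_{1k},\ldots,v_{nk}$. By Proposition \ref{prop:bal} in Appendix \ref{app:bal}, we can thus assume that the unit vectors $e_{ik}=v_{ik}/\|v_{ik}\|$ satisfy $\sum_ie_{ik}e_{ik}^*=\frac n2I$ for every $k$. Define
$$
P_k(i,j)=|\langle e_{ik},e_{jk}\rangle|^2=1-|\det(e_{ik},e_{jk})|^2\,.
$$
The matrix $P_k$ is the Gram matrix of the projections $e_{ik}e_{ik}^*$. It is positive semidefinite, has rank at most $4$ and trace $n$, and satisfies $P_k\one=\frac n2\one$. By the Schur product theorem, all the matrices $P_k^{\circ m}$ are positive semidefinite too.

For $i\neq j$, put $G_k(i,j)=-\log(1-P_k(i,j))\geq0$. With $\kappa_i=\sum_k\log\|v_{ik}\|^2$, condition \eqref{eq:prod} becomes
\begin{equation}\label{eq:kappa}
\sum_{k=1}^NG_k(i,j)=\kappa_i+\kappa_j\qquad\forall i\neq j\,.
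\end{equation}
Set
$$
T=2\max_i\kappa_i\,,\qquad\Lambda=N(2T+\log n+3)\,.
$$
Since all the sums $\kappa_i+\kappa_j$ in \eqref{eq:kappa} are nonnegative, we have
$$
0\leq G_k(i,j)\leq T\,,\qquad -2\kappa_i\leq T\,,\qquad \sum_i\kappa_i\geq0\,.
$$

{\em Energy bound.} Let $L=\lceil n\e^T\rceil$ and $H_k=\sum_{m=1}^LP_k^{\circ m}/m$. The diagonal entries of $H_k$ are at most $1+\log L\leq T+\log n+2$. For $i\neq j$,
$$
0\leq G_k(i,j)-H_k(i,j)=\sum_{m>L}\frac{P_k(i,j)^m}{m}\leq\frac{1}{L(1-P_k(i,j))}\leq\frac1n\,.
$$
After summing over $k$, these errors form a symmetric matrix of operator norm at most $N$. If $f\in\R^n$ is orthogonal to $\one$, then
$$
\sum_{i\neq j}f_if_j(\kappa_i+\kappa_j)=-2\sum_i\kappa_if_i^2\leq T\|f\|^2\,.
$$
Combining these estimates with \eqref{eq:kappa}, we get
$$
\sum_kf^TH_kf\leq\big(N(T+\log n+2)+T+N\big)\|f\|^2\leq\Lambda\|f\|^2\,.
$$
Each term on the left is nonnegative. Therefore, for every $k$,
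\begin{equation}\label{eq:energy}
\sum_{m=1}^L\frac1m\,f^TP_k^{\circ m}f\leq\Lambda\|f\|^2\qquad\forall f\perp\one\,.
\end{equation}
On $\one^\perp$, the matrix $P_k$ has trace $n/2$ and rank at most $3$, hence an eigenvalue at least $n/6$. The term $m=1$ of \eqref{eq:energy} then yields
\begin{equation}\label{eq:nLambda}
n\leq6\Lambda\,.
\end{equation}

{\em Size of the clusters.} Fix $i$ and $k$, and let $4<t\leq T$. Let $C$ consist of $i$ and of all $j\neq i$ with $G_k(i,j)>t$, and let $s$ be its cardinality. Any three unit vectors in $\C^2$ satisfy
$$
|\det(e',e'')|\leq|\det(e,e')|+|\det(e,e'')|\,,
$$
because $\det(e',e'')e+\det(e'',e)e'+\det(e,e')e''=0$. Hence $1-P_k(j,j')\leq4\e^{-t}$ for all $j,j'\in C$. It follows that $P_k(j,j')^m\geq9/10$ whenever $1\leq m\leq\e^t/40$. Note that all such $m$ are at most $L$.

Let $\chi$ be the indicator vector of $C$, and put $f=\chi/s-\one/n$. Then $f\perp\one$ and $\|f\|^2\leq1/s$. For $m$ in the above range, the quadratic form of $P_k^{\circ m}$ is at least $9/10$ on $\chi/s$. It is at most $1/2$ on $\one/n$, since $P_k^{\circ m}\leq P_k$ entrywise. The triangle inequality for the associated seminorm gives
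$$
f^TP_k^{\circ m}f\geq\big(\sqrt{9/10}-\sqrt{1/2}\big)^2\geq\frac1{18}\,.
$$
Moreover, $\sum_{m\leq\e^t/40}1/m\geq t-\log40\geq t-4$. By \eqref{eq:energy}, we conclude that $s\leq18\Lambda/(t-4)$.

Integrating over $t$, we find
\begin{align*}
\sum_{j\neq i}G_k(i,j)&\leq4n+\int_0^T\min\Big\{n,\frac{18\Lambda}{\tau}\Big\}\,{\rm d}\tau\\
&\leq4n+18\Lambda\Big(1+\log\max\Big\{1,\frac{nT}{18\Lambda}\Big\}\Big)\leq4n+18\Lambda\log n\,,
\end{align*}
where in the last step we used $T\leq\Lambda/2$ and $n\geq4$.

{\em Depth of the clusters.} We sum the last estimate over $k$ and use \eqref{eq:kappa}:
$$
(n-2)\kappa_i\leq(n-2)\kappa_i+\sum_j\kappa_j\leq N(4n+18\Lambda\log n)\,.
$$
Since $i$ is arbitrary and $n-2\geq n/2$, this gives
\begin{equation}\label{eq:T}
T\leq16N+\frac{72N\Lambda\log n}{n}\,.
\end{equation}
Suppose now that $n\geq288N^2\log n$; in particular, $\log n>5$. By \eqref{eq:T}, we have $2NT\leq32N^2+\Lambda/2$. The definition of $\Lambda$ then implies
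$$
\Lambda\leq64N^2+6N+2N\log n\leq16N^2\log n\,.
$$
So \eqref{eq:nLambda} gives $n\leq96N^2\log n$, a contradiction. We have proved that $n/\log n<288N^2$.

Finally, $x=4000N^2\log(2N)$ satisfies $\log x\leq13\log(2N)$, hence $x/\log x>288N^2$. As $t/\log t$ is increasing for $t\geq\e$, it follows that $n<x$.
\end{proof}

Together with Theorem \ref{teo:lower}, this separates entangled bases from product ones.

\begin{corollary}\label{cor:sep}
As $N\to\infty$ through the powers of two, the ratio $M(N)/\Mp(N)$ grows faster than every power of $N$.
\end{corollary}

\begin{remark}
A bounded amount of entanglement already gives an advantage. The bases in Theorem \ref{teo:lower} are products over blocks of $2^{l+2}r$ modes. For fixed $l$ and $r$, their number has order $N^l$, and for $l=3$ this eventually exceeds the bound of Theorem \ref{teo:prod}.
\end{remark}

\section{The Lenstra constant of a number field}\label{sec:len}

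Let $K$ be a number field of degree $N$, with discriminant $d_K$ and Lenstra constant $\lambda(K)$. Integers of $K$ whose differences are units are distinct modulo $2$, which gives the classical bound $\lambda(K)\leq2^N$. The $p$-th cyclotomic field has $\lambda(K)\geq p=N+1$, as the numbers $(\zeta^j-1)/(\zeta-1)$ show.

\begin{theorem}\label{teo:len}
Every number field $K$ of degree $N$ satisfies
$$
\lambda(K)<4000N^2\log(2N)\,.
$$
\end{theorem}
\begin{proof}
Let $\omega_1,\ldots,\omega_n$ be integers of $K$ whose differences are units, and let $\sigma_1,\ldots,\sigma_N$ be the embeddings of $K$ into $\C$. For $v_{ik}=(1,\sigma_k(\omega_i))^T$, the left hand side of \eqref{eq:prod} is the absolute value of the norm of $\omega_j-\omega_i$, which is $1$. Theorem \ref{teo:prod} applies.
\end{proof}

Lenstra proved that $K$ is norm-Euclidean if $\lambda(K)>\alpha|d_K|^{1/2}$, where $\alpha$ is either of two explicit packing constants \cite{Len77}. One of them is Minkowski's constant, which is at least $\e^{-N}$. The other comes from sphere packings and equals $(\pi\e)^{-N/2+o(N)}$. Both are thus at least $9^{-N/2}$ for large $N$. As far as we know, it was previously known only under the generalized Riemann hypothesis that these criteria apply to finitely many fields.

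\begin{corollary}
Let $\alpha_N>0$ satisfy $\liminf_N\alpha_N^{2/N}>1/22$. Then only finitely many number fields $K$ satisfy $\lambda(K)>\alpha_N|d_K|^{1/2}$, where $N$ is the degree of $K$.
\end{corollary}
\begin{proof}
By Odlyzko's unconditional bound, $|d_K|\geq22^N$ for all fields of sufficiently large degree $N$ \cite{Odl90}. Hence $\alpha_N|d_K|^{1/2}$ grows exponentially with $N$, and Theorem \ref{teo:len} bounds the degree of $K$. For each degree it also bounds $|d_K|$. The claim follows from Hermite's theorem.
\end{proof}

\section{An example: three modes}\label{sec:three}

The systems of Corollary \ref{cor:two} are orbits of rotations of order $3$ and $5$. These are the orders $2^N+1$ of the nonsplit toruses that act in \cite{CST} on one and two qubits. We show here that the torus of order $9$ has a real counterpart too. Since $9$ is not prime, the argument of Proposition \ref{prop:prime} fails, and we use an entangled frame.

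\begin{proposition}\label{prop:nine}
There is a $\Z_9$-covariant mutually unbiased system of nine frames for three modes. Hence $9\leq M(3)\leq15$.
\end{proposition}
\begin{proof}
The upper bound is Theorem \ref{teo:upper}. Identify $V$ with $\C^3$, with $S$ the imaginary part of the inner product. The columns of any unitary matrix $U$ form a frame. The matrix $\Sigma=UU^T$ is symmetric and unitary, and every symmetric unitary matrix arises in this way. Put $p_{ab}=|\Sigma_{ab}|^2$.

Let $g={\rm diag}(\e^{i\theta_1},\e^{i\theta_2},\e^{i\theta_3})$ and $\varphi=\theta_1+\theta_2+\theta_3$. Then
$$
|\delta(g)|=|\det{\rm Im}(U^*gU)|=\tfrac18|\det(g\Sigma-\Sigma\overline g)|=\tfrac18|\det(I-Y)|\,,
$$
where $Y=\overline\Sigma g\Sigma g$. The matrix $Y$ is unitary, with determinant $\e^{2i\varphi}$ and trace $\sum_{a,b}p_{ab}\e^{i(\theta_a+\theta_b)}$. Thus $\det(I-Y)=1-\tr Y+\e^{2i\varphi}\,\overline{\tr Y}-\e^{2i\varphi}$, and
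$$
4|\delta(g)|=\Big|\sin\varphi+\sum_{a,b}p_{ab}\sin(\theta_a+\theta_b-\varphi)\Big|\,.
$$

Let $j\in\Z_9$ act with the angles $(\theta_1,\theta_2,\theta_3)=\frac{2\pi j}{9}(1,2,4)$. Write $s_k=\sin(2\pi k/9)$, and set $x=p_{23}$, $y=p_{13}$, $z=p_{12}$. As the rows of $(p_{ab})$ sum to $1$, we obtain $4|\delta(j)|=|\sum_{k=1}^4\beta_ks_{jk}|$, with
$$
(\beta_1,\beta_2,\beta_3,\beta_4)=(1-3x-y,\,-1-2y,\,x+z-1,\,1-y-3z)\,.
$$
We choose
$$
y=\frac{2s_1+s_3-2}{4}\,,\qquad x=\frac{2-2y-s_3-2s_4}{6}\,,\qquad z=\frac{2-2y-s_3+2s_2}{6}\,.
$$
Using $s_2=s_1+s_4$, this gives
$$
2(\beta_1,\beta_2,\beta_3,\beta_4)=(s_3+2s_4,\,-s_3-2s_1,\,-s_3,\,s_3-2s_2)\,.
$$
Equivalently, $2\beta_k=-s_k+s_{2k}+s_{3k}+s_{4k}$ for $k=1,\ldots,4$. For $1\leq j,j'\leq4$, the sum $\sum_{k=1}^4s_{jk}s_{j'k}$ equals $9/4$ if $j=j'$ and vanishes otherwise. Therefore $|\delta(j)|=9/32$ for all $j\neq0$.

It remains to realize these values of $x,y,z$. Numerically, $x\approx0.0624$, $y\approx0.0379$ and $z\approx0.5046$. Let $b\in\R^3$ satisfy
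$$
b_1^2=\sqrt{yz/x}\,,\qquad b_2^2=\sqrt{xz/y}\,,\qquad b_3^2=\sqrt{xy/z}\,.
$$
Then $\|b\|^2\approx1.53<2$, so $\|b\|^2=2\cos\psi$ for some real $\psi$. The symmetric matrix $\Sigma=\e^{i\psi}I-bb^T$ is normal, with eigenvalues $\e^{i\psi},\e^{i\psi},-\e^{-i\psi}$, and hence is unitary. Its off-diagonal entries have the required moduli.
\end{proof}

\section{Conclusions}

We have solved the problem of Weigert and Wilkinson for two modes, where the answer is five. For any number of modes, we have shown that mutually unbiased quadrature systems have bounded size. Covariant families prove that the maximal size is not bounded by any polynomial in the number of modes, whereas product bases obey the bound $O(N^2\log N)$. The latter bound also holds for the Lenstra constant, which therefore cannot grow exponentially with the degree.

We have not determined $M(N)$ for any $N\geq3$. Along the powers of two, a gap remains between our quasi-polynomial lower bound and the exponential upper bound. For product bases and for Lenstra constants, the gap is between linear and almost quadratic growth.

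\appendix

\section{Balanced position of lines in $\C^2$}\label{app:bal}

The following normalization is well known; see \cite{For02} for a real version in any dimension. We include the short proof.

\begin{proposition}\label{prop:bal}
Let $n\geq3$, and let $v_1,\ldots,v_n\in\C^2$ be pairwise linearly independent. Then there is $g\in{\rm SL}_2(\C)$ such that the unit vectors $e_i=gv_i/\|gv_i\|$ satisfy $\sum_ie_ie_i^*=\frac n2I$.
\end{proposition}
\begin{proof}
Put $\Phi(g)=\sum_i\log\|gv_i\|^2$. By pairwise independence, there is $c>0$ such that, for every unit vector $u$, at most one index $i$ has $|\langle u,v_i\rangle|<c$. If $g$ has operator norm $t$, then $\|gv_i\|\geq\|v_i\|/t$ for all $i$. Taking for $u$ a top right singular vector of $g$, we also get $\|gv_i\|\geq ct$ for all but at most one $i$. Thus $\Phi(g)\geq(n-2)\log t^2-c'$ for a constant $c'$, and $\Phi$ attains its minimum at some $g$.

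Differentiating $\Phi(\e^{\tau X}g)$ at $\tau=0$ gives $\sum_i\langle e_i,Xe_i\rangle=0$ for every traceless Hermitian $X$. Hence $\sum_ie_ie_i^*$ is a multiple of the identity, and its trace is $n$.
\end{proof}

\end{document}
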